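\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dcon}{/ \!\! /}
\newcommand{\con}{/}
\newcommand{\del}{\!\setminus\!}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}

\begin{document}
\title[Representable Flats and Even Circuits]{Representable Flats and Even Circuits in Matroids with No Long Line Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\ell,k \ge 2$ be integers and let $q$ be the largest prime power not exceeding $\ell$. We show that every simple rank-$r$ matroid with no $U_{2,\ell+2}$-minor and no circuit of size $2k$ has $O(q^{r/k})$ elements, answering a question of Frederickson and Yepremyan. The bound comes from a structure theorem: for each $\beta>1$, every matroid $M$ with no $U_{2,\ell+2}$-minor has a flat $F$ that is representable over a field of order at most $\ell$ and for which $|F|\beta^{-r(F)}$ is at least a constant multiple of $|M|\beta^{-r(M)}$.
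\end{abstract}
\maketitle

\section{Introduction}

In~[\ref{fy}, Corollary 1.23], Frederickson and Yepremyan prove an analogue, for matroids representable over a finite field, of the theorem of Bondy and Simonovits~[\ref{bs}] on graphs with no cycle of a given even length. They then ask~[\ref{fy}, Question 8.5] whether representability can be replaced by the exclusion of a line: does every simple rank-$r$ matroid with no $U_{2,\ell+2}$-minor and no circuit of size $2k$ have $O(\ell^{r/k})$ elements? Their methods use linear structure, which such matroids need not have. We answer the question affirmatively, with a bound that is exponentially smaller than the one proposed whenever $\ell$ is not a prime power.

\begin{theorem}\label{main1}
For all integers $\ell,k\ge 2$ there is a constant $c$ such that, if $q$ is the largest prime power with $q \le \ell$, and $M$ is a simple matroid with no $U_{2,\ell+2}$-minor and no circuit of size $2k$, then $|M|\le c\,q^{r(M)/k}$.
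\end{theorem}

The best earlier bound that we know is $o(q^{r(M)})$, which follows from the density Hales--Jewett theorem of Geelen and Nelson~[\ref{dhj}].

We prove Theorem~\ref{main1} by showing that the missing linear structure is always present in a large part of the matroid. For a real number $\beta>1$, call a nonempty matroid $M$ \emph{$\beta$-spread} if
\[|X|\le \beta^{\,r_M(X)-r(M)}|M| \quad\text{for all } X\subseteq E(M).\]
For example, $\PG(r-1,q)$ is $q$-spread. Our main structural result is the following.

\begin{theorem}\label{main2}
For every integer $\ell\ge 2$ and real number $\beta>1$ there exists $\eps>0$ such that, if $M$ is a $\beta$-spread matroid with no $U_{2,\ell+2}$-minor, then $M$ has a flat $F$ with $|F|\ge\eps|M|$ for which $M|F$ is representable over a field of order at most $\ell$.
\end{theorem}

Since $M$ is $\beta$-spread, the flat $F$ has rank at least $r(M)-\log_\beta(1/\eps)$. In any nonempty matroid, a flat $F$ maximising $|F|\beta^{-r(F)}$ gives a $\beta$-spread restriction, so Theorem~\ref{main2} has a consequence for all matroids that omit a line.

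\begin{theorem}\label{transfer}
For every integer $\ell\ge 2$ and real number $\beta>1$ there exists $\eps>0$ such that every matroid $M$ with no $U_{2,\ell+2}$-minor has a flat $F$ for which $M|F$ is representable over a field of order at most $\ell$ and
\[|F|\,\beta^{-r_M(F)}\ge \eps\,|M|\,\beta^{-r(M)}.\]
\end{theorem}

Thus, for any property that is inherited by flats, an upper bound of the form $O(\beta^{r})$ that holds over the fields of order at most $\ell$ holds for all matroids with no $U_{2,\ell+2}$-minor. Theorem~\ref{main1} is one instance. Another is Corollary~\ref{caps}, which extends the cap set theorem to matroids with no $U_{2,5}$-minor. We do not claim that the exponent in Theorem~\ref{main1} is best possible for every $q$ and $k$; Theorem~\ref{transfer} reduces that issue to the corresponding one over finite fields.

In Section~\ref{gluesection} we prove a local-to-global result, Theorem~\ref{glue}, that may be useful elsewhere. It produces a large representable flat from the representability of certain minors of bounded rank.

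\subsection*{Density and Representability}
Our starting point is the work of Geelen and Nelson~[\ref{gn}] on matroids with a spanning projective geometry restriction. They contract a maximal `stack' of non-representable pieces, use the geometry to bound the height of the stack, and conclude that the matroid is a bounded perturbation of a representable one. A spread matroid can have large girth, and so need not contain even a small geometry as a restriction. We therefore build the stack in the opposite direction, as a descending chain of flats that each keep a constant proportion of the elements. The chain can be contracted onto a spanning geometry, so the theorem of~[\ref{gn}] bounds its length. Its last flat satisfies the hypotheses of Theorem~\ref{glue}.

Two other results are close to Theorem~\ref{main2}. Geelen and Kapadia~[\ref{gkap}] show that a sufficiently dense $3$-connected matroid of large rank with no $U_{2,\ell+2}$-minor is representable over a field of order at most $\ell$, provided that it is representable over some field. Ge~[\ref{ge}] shows that a simple matroid with no $U_{s,2s}$-minor and with a large enough projective geometry minor has a representable flat of any prescribed constant rank. Theorem~\ref{main2} assumes no representation, and its flat has almost full rank. We do not know whether Theorem~\ref{transfer} remains true for $\beta=1$.

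Undefined terminology and notation follow Oxley~[\ref{oxley}].

\section{Spread Matroids}

For an integer $\ell\ge 2$, let $\cU(\ell)$ be the class of matroids with no $U_{2,\ell+2}$-minor. We need two results on the density of this class. The first is due to Kung~[\ref{kung}].

\begin{theorem}\label{kungthm}
If $M\in\cU(\ell)$, then $M$ has at most $\frac{\ell^{r(M)}-1}{\ell-1}$ points.
\end{theorem}

Geelen and Kabell~[\ref{gk}] prove that, for $M\in\cU(\ell)$ of rank at least two and suitable constants $c$ and $a$, having $r(M)^c$ points forces a rank-$n$ projective geometry minor, and having $aq^{r(M)}$ points, where $q\ge 2$ is an integer, forces one over a field of order greater than $q$. Using the former when $\gamma\le 2$, and the latter with $q=\lceil\gamma\rceil-1$ when $\gamma>2$, gives the second result.

\begin{theorem}\label{gkthm}
There is a function $f_{\ref{gkthm}}$ such that, for all integers $\ell,n\ge 2$ and every real $\gamma>1$, if $M\in\cU(\ell)$ has at least $f_{\ref{gkthm}}(\ell,n,\gamma)\gamma^{r(M)}$ points, then $M$ has a $\PG(n-1,q')$-minor for some prime power $q'\ge\gamma$.
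\end{theorem}

Let $M$ be a matroid with nonempty ground set $E$. For $X\subseteq E$ we write $\mu(X)=|X|/|E|$, and call $\codim(X)=r(M)-r_M(X)$ the \emph{codimension} of $X$. So $M$ is $\beta$-spread exactly when $\mu(X)\le\beta^{-\codim(X)}$ for all $X$. In that case $M$ is also $\gamma$-spread for $1<\gamma<\beta$, and every set $X$ with $\mu(X)>\beta^{-1}$ is spanning.

For a flat $F$ and an element $e$, we abbreviate $\cl_M(F\cup\{e\})$ by $F+e$. As in~[\ref{gn}], we let $M\dcon C$ be the matroid on $E$ obtained from $M\con C$ by restoring the elements of $C$ as loops. The codimension of $X$ in $M\dcon C$ is that of $X\cup C$ in $M$, so $M\dcon C$ is $\beta$-spread whenever $M$ is.

\begin{lemma}\label{heavy}
Let $C$ be a flat of codimension $w\ge 1$ in a matroid $M\in\cU(\ell)$, and let $X\subseteq E(M)$. There is an element $y\notin C$ such that $\mu(X\cap(C+y))\ge\ell^{-w}\mu(X)$. If $X$ is nonempty and disjoint from $C$, then $y$ can be chosen in $X$.
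\end{lemma}
\begin{proof}
The flats $C+y$ with $y \notin C$ cover $E(M)$, and by Theorem~\ref{kungthm} applied to $M\con C$ there are at most $\ell^w$ of them. Each is spanned by $C$ together with any one of its elements outside $C$.
\end{proof}

It follows that a projective geometry minor can be exhibited by contracting a flat with many elements.

\begin{lemma}\label{heavypg}
Let $m\ge 2$. If $M\in\cU(\ell)$ has a $\PG(m,q)$-minor, then $M$ has a flat $K$ of codimension $m$ such that $\mu(K)\ge\ell^{-(m+1)}$ and $M\con K$ has a $\PG(m-1,q)$-restriction.
\end{lemma}
\begin{proof}
There is a flat $C$ of codimension $m+1$ such that $M\con C$ has a $\PG(m,q)$-restriction $R$. By Lemma~\ref{heavy} there exists $y\notin C$ such that $K=C+y$ satisfies $\mu(K)\ge \ell^{-(m+1)}$. Choose a basis of $R$ and delete from it an element of the fundamental circuit of $y$ in $M\con C$ (or $y$ itself, if $y$ is in the basis). What remains spans a hyperplane of $R$ that does not span $y$ in $M\con C$. This hyperplane is a $\PG(m-1,q)$-restriction of $M\con K$.
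\end{proof}

A large flat of a spread matroid need not be spread, but it contains a large flat that is, with a slightly smaller parameter.

\begin{lemma}\label{respread}
For all real numbers $\beta>\gamma>1$ and $\delta>0$ there exists $\eta>0$ such that, if $G$ is a flat of a $\beta$-spread matroid $M$ and $\mu(G)\ge\delta$, then there is a flat $F\subseteq G$ for which $\mu(F)\ge\eta$ and $M|F$ is $\gamma$-spread.
\end{lemma}
\begin{proof}
Choose a flat $F\subseteq G$ maximising $\mu(F)\gamma^{\codim(F)}$, so $M|F$ is $\gamma$-spread. If $j=\codim(F)$, then $\delta\le\mu(F)\gamma^j\le(\gamma/\beta)^j$. Hence $j$ is bounded in terms of $\beta,\gamma$ and $\delta$, and $\mu(F)\ge\delta\gamma^{-j}$.
\end{proof}

The last lemma of this section is a version of one in~[\ref{gk}].

\begin{lemma}\label{skew}
Let $M\in\cU(\ell)$, let $1<\gamma\le\ell$, and let $c=(\gamma-1)/\ell$. For $X\subseteq E(M)$, set $d(X)=|X|\gamma^{-r_M(X)}$. If $A,S\subseteq E(M)$ are such that $M|A$ is simple, $r_M(S)\le s$ and $c^sd(A)>1$, then some $A'\subseteq A$ is skew to $S$ and satisfies $d(A')\ge c^sd(A)$.
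\end{lemma}
\begin{proof}
As $c<1$, we may assume that $S$ contains a nonloop $e$. It suffices to find $A_1\subseteq A$ with $e\notin\cl_M(A_1)$ and $d(A_1)\ge c\,d(A)$, since then $(M\con e)|A_1=M|A_1$ and we can apply induction on $s$ to $A_1$ and $S-\{e\}$ in $M\con e$.

Let $A_0\subseteq A$ maximise $d$. Since $d(A_0)>1$ and $M|A_0$ is simple, we have $r_M(A_0)\ge 2$. We may assume that $A_0$ spans $e$. Let $W$ be a flat of codimension two in $M|(A_0\cup\{e\})$ with $e\notin W$. At most $\ell+1$ hyperplanes of this restriction contain $W$, and they cover $A_0$. By the choice of $A_0$, the one containing $e$ has at most $|A_0|/\gamma$ elements of $A_0$. So one of the others meets $A_0$ in a set $A_1$ with $|A_1|\ge(1-\gamma^{-1})|A_0|/\ell$. Since $r_M(A_1)<r_M(A_0)$, we have $d(A_1)\ge c\,d(A_0)$.
\end{proof}

\section{Towers}

If $e$ is an element of a matroid $P$, then $P\con e$ is an \emph{elementary projection} of $P\del e$, and $P\del e$ is an \emph{elementary lift} of $P\con e$. A \emph{distance-$d$ perturbation} of a matroid is the result of $d$ such operations. The following is~[\ref{gn}, Theorem 1.1].

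\begin{theorem}\label{gnthm}
There is a function $f_{\ref{gnthm}}$ with the following property. Let $s,n\ge 2$ be integers, let $q$ be a prime power, and let $M$ be a matroid with a $\PG(r(M)-1,q)$-restriction. If $M$ has no $U_{s,2s}$-minor and no $\PG(n-1,q')$-minor with $q'>q$, then some distance-$f_{\ref{gnthm}}(s,n)$ perturbation of $M$ is $\GF(q)$-representable.
\end{theorem}

Since $U_{\ell,2\ell}$ has a $U_{2,\ell+2}$-minor, this applies with $s=\ell$ to matroids in $\cU(\ell)$. We use it through the observation that each step of a perturbation is visible in at most one layer of a chain.

\begin{lemma}\label{layers}
Let $N'$ be a distance-$d$ perturbation of $N$, and let $E(N)\supseteq X_1\supseteq\dotsb\supseteq X_{h+1}$. Then $(N|X_i)\con X_{i+1}=(N'|X_i)\con X_{i+1}$ for all but at most $d$ values of $i\in\{1,\dotsc,h\}$.
\end{lemma}
\begin{proof}
It is enough to treat the case where $N=P\del e$ and $N'=P\con e$. The difference $r_N(X)-r_{N'}(X)$ is $1$ if $e$ is a nonloop of $P$ spanned by $X$, and is $0$ otherwise. It is therefore monotone in $X$. So, for all but at most one $i$, it is constant on the sets between $X_{i+1}$ and $X_i$, and for these $i$ the two minors have the same rank function.
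\end{proof}

A \emph{$(q,h,t)$-tower} in a matroid $M$ is a chain of flats
\[F_1\supseteq G_1\supseteq F_2\supseteq G_2\supseteq\dotsb\supseteq F_h\supseteq G_h\]
such that each $(M|F_i)\con G_i$ has rank at most $t$ and is not $\GF(q)$-representable. Towers become the stacks of~[\ref{dhj}] and~[\ref{gn}] once the gaps between their layers are contracted. The next lemma shows that there is no tall tower beneath a large projective geometry. The step that makes the geometry spanning is modelled on the use of roundness in~[\ref{dhj}].

\begin{lemma}\label{tower}
Let $\ell,n\ge 2$ and $t\ge 1$ be integers, let $q\le\ell$ be a prime power, let $\beta>1$, and set $h=f_{\ref{gnthm}}(\ell,n)+1$. The following holds for all sufficiently large $m$. If $M\in\cU(\ell)$ is $\beta$-spread and has no $\PG(n-1,q')$-minor with $q'>q$, and $K$ is a flat of codimension $m$ such that $M\con K$ has a $\PG(m-1,q)$-restriction, then no $(q,h,t)$-tower of $M$ is contained in $K$.
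\end{lemma}
\begin{proof}
Let $s=ht$, let $\gamma=q-\tfrac12$, and let $c=(\gamma-1)/\ell$. Choose an integer $m_1\ge n$ with $\beta^{s-m_1}<1-\beta^{-1}$. Since $\gamma<q$, all sufficiently large $m$ satisfy
\[c^sq^{m-1}\gamma^{-(m+s)}>\max\{1,f_{\ref{gkthm}}(\ell,m_1,\gamma)\}.\]
Let $M$ and $K$ be as in the statement for such an $m$, and suppose that $F_1,G_1,\dotsc,F_h,G_h$ is a $(q,h,t)$-tower with $F_1\subseteq K$.

Set $G_0=K$ and $F_{h+1}=\varnothing$. For each $i\in\{0,\dotsc,h\}$, let $C_i$ be a basis of $(M|G_i)\con F_{i+1}$, and let $N=M\dcon(C_0\cup\dotsb\cup C_h)$. For $1\le i\le h$, the set $C_0\cup\dotsb\cup C_{i-1}$ is independent in $M\con F_i$, while $C_i\cup\dotsb\cup C_h\cup F_{i+1}$ is a spanning subset of $G_i$. So $(N|F_i)\con F_{i+1}$ is obtained from $(M|F_i)\con G_i$ by adding loops. Similarly, $N\con F_1$ is obtained from $M\con K$ by adding loops. In particular, $r_N(F_1)\le s$ and $r(N)\le m+s$.

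Let $A$ be the ground set of a $\PG(m-1,q)$-restriction of $N\con F_1$. Then $N|A$ is simple and $|A|\ge q^{m-1}$. By Lemma~\ref{skew} and the choice of $m$, there is a set $A'\subseteq A$ that is skew to $F_1$ in $N$ and satisfies $|A'|\ge f_{\ref{gkthm}}(\ell,m_1,\gamma)\gamma^{r_N(A')}$. Hence $N|A'$ has a minor $R\cong\PG(m_1-1,q')$ with $q'\ge q$, and $q'=q$ because $m_1\ge n$. As $A'$ is skew to $F_1$, there is a set $D$ such that $N'=N\dcon D$ satisfies
\[N'|F_1=N|F_1\quad\text{and}\quad N'|E(R)=R.\]
Choose $D\subseteq E(M)$ to be maximal with these two properties. Contracting an element that is spanned by neither $F_1$ nor $E(R)$ would preserve both of them, so $\cl_{N'}(F_1)$ and $\cl_{N'}(E(R))$ cover $E(M)$. The first of these flats has codimension at least $m_1-s$ in the $\beta$-spread matroid $N'$. Thus
\[\mu(\cl_{N'}(E(R)))\ge 1-\beta^{s-m_1}>\beta^{-1},\]
and $R$ is a spanning restriction of $N'$.

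By Theorem~\ref{gnthm}, some distance-$(h-1)$ perturbation of $N'$ is $\GF(q)$-representable. By Lemma~\ref{layers}, one of the $h$ matroids $(N'|F_i)\con F_{i+1}=(N|F_i)\con F_{i+1}$ is then $\GF(q)$-representable, a contradiction.
\end{proof}

\section{Anchors}\label{anchorsection}

To combine representations of different minors, we need them to be essentially unique. Geelen, Gerards and Whittle~[\ref{ggw}] show that a large projective geometry minor has this effect on a $3$-connected matroid. Here we give a direct proof of the form that we need.

Throughout this section, $M$ is a $\beta$-spread matroid with ground set $E$, and $\bF=\GF(q)$. A flat $K$ of codimension $m$ is an \emph{anchor} if
\[\si(M\con K)\cong\PG(m-1,q),\qquad m\ge 2q+3,\qquad\beta^{-1}+\beta^{2q-m}<1.\]
Fix an anchor $K$ and let $U=E-K$. Since $\mu(K)\le\beta^{-m}$, the last inequality gives $\mu(U)>\max\{\tfrac12,\beta^{-1}\}$. In particular, $U$ is spanning.

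By a \emph{representation} of a matroid $N$ on $E$ we mean a function $\sigma$ from $E$ to an $\bF$-vector space spanned by $\sigma(E)$, such that $\dim\langle\sigma(X)\rangle=r_N(X)$ for all $X$. Fix a representation $\rho\colon E\to\bF^m$ of $M\dcon K$, and note that every nonzero vector of $\bF^m$ is a multiple of $\rho(x)$ for some $x\in U$. A \emph{circuit vector} is a vector $\lambda\in\bF^U$ whose support $C$ is a circuit of $M\con K$ and for which $\sum_x\lambda(x)\rho(x)=0$. It is \emph{short} if $|C|\le 3$, and it \emph{avoids} a subspace $Y$ of $\bF^m$ if $\langle\rho(C)\rangle\cap Y=\{0\}$. For $g\in\bF^U$ we write $\lambda\cdot g=\sum_x\lambda(x)g(x)$.

\begin{lemma}\label{linear}
Let $Y$ be a subspace of $\bF^m$ with $\dim Y\le m-3$, and let $g\in\bF^U$. If $\lambda\cdot g=0$ for every short circuit vector $\lambda$ that avoids $Y$, then there is a linear functional $\varphi$ on $\bF^m$ such that $g(x)=\varphi(\rho(x))$ whenever $\rho(x)\notin Y$.
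\end{lemma}
\begin{proof}
The two-element circuits show that $\psi(a\rho(x))=ag(x)$, for $a\ne 0$ and $\rho(x)\notin Y$, defines a function $\psi$ on $\bF^m-Y$. The three-element circuits show that $\psi(u+v)=\psi(u)+\psi(v)$ whenever $u$ and $v$ are linearly independent modulo $Y$.

For $u\in\bF^m$, set $\varphi(u)=\psi(u+v)-\psi(v)$, where $v\notin Y+\langle u\rangle$. This does not depend on $v$. Indeed, if $v$ and $v'$ are independent modulo $Y+\langle u\rangle$, then
\[\psi(u+v)+\psi(v')=\psi(u+v+v')=\psi(u+v')+\psi(v),\]
and otherwise we compare both with a vector outside $Y+\langle u,v\rangle$. Clearly $\varphi$ commutes with scalar multiplication and agrees with $\psi$ outside $Y$. Finally, if $u,u'\in\bF^m$ and $v\notin Y+\langle u,u'\rangle$, then
\[\varphi(u)+\varphi(u')=\psi(u+u'+v)-\psi(u'+v)+\psi(u'+v)-\psi(v)=\varphi(u+u').\qedhere\]
\end{proof}

Let $G\subseteq K$ be a flat. A representation $\sigma$ of $M\dcon G$ is \emph{normal} if $\rho=\pi\circ\sigma$ for some linear map $\pi$. Let $V(\sigma)\subseteq\bF^U$ consist of the restrictions to $U$ of the functions $\varphi\circ\sigma$, where $\varphi$ is a linear functional. Since $U$ is spanning, distinct functionals give distinct members of $V(\sigma)$. If $\sigma$ is normal and $G'$ is a flat with $G\subseteq G'\subseteq K$, then reducing $\sigma$ modulo $\langle\sigma(G')\rangle$ gives a normal representation of $M\dcon G'$.

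\begin{lemma}\label{unique}
If $G\subseteq K$ is a flat and $M\con G$ is $\bF$-representable, then $M\dcon G$ has a normal representation, and $V(\sigma)$ is the same for all normal representations $\sigma$ of $M\dcon G$.
\end{lemma}
\begin{proof}
Take any representation of $M\dcon G$ and reduce it modulo the span of the image of $K$. The result represents $M\dcon K$, so by the fundamental theorem of projective geometry it differs from $\rho$ by a field automorphism, a linear isomorphism, and a scaling of individual vectors. Undoing the automorphism and the scaling in the original representation makes it normal.

Uniqueness is clear if $G=K$. Otherwise, let $\{e_1,\dotsc,e_d\}$ be a basis of $(M|K)\con G$, and let $H_i$ be the flat spanned by $G$ and the $e_j$ with $j\ne i$. For a normal representation $\sigma$ of $M \dcon G$, the subspaces $\langle\sigma(H_i)\rangle$ have trivial intersection. So $V(\sigma)=\sum_iV(\sigma_i)$, where $\sigma_i$ is the reduction of $\sigma$ modulo $\langle\sigma(H_i)\rangle$. We may therefore assume that $\codim(G)=m+1$.

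In suitable coordinates, two normal representations of $M\dcon G$ now have the form $(\rho,g)$ and $(\rho,g')$, where $g,g'\colon E\to\bF$. For a circuit vector $\lambda$ we have
\begin{equation}\label{samezero}
\lambda\cdot g=0\iff\lambda\cdot g'=0,
\end{equation}
since each side says that the support of $\lambda$ is dependent in $M\con G$. Call $\lambda$ \emph{loose} if it is short and $\lambda\cdot g\ne 0$. The \emph{slope} of a loose vector is $(\lambda\cdot g')/(\lambda\cdot g)$.

\begin{claim}\label{manyloose}
Every subspace $Y$ of $\bF^m$ with $\dim Y\le 2q$ is avoided by some loose vector.
\end{claim}
\begin{proof}[Proof of claim:]
If not, then by Lemma~\ref{linear} the vectors $(\rho(x),g(x))$ with $\rho(x)\notin Y$ lie in a hyperplane of $\bF^{m+1}$. The corresponding elements therefore do not span $M$. The remaining elements form a set of codimension at least $m-2q$. Hence $1\le\beta^{-1}+\beta^{2q-m}$, which is false.
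\end{proof}

\begin{claim}
All loose vectors have the same slope.
\end{claim}
\begin{proof}[Proof of claim:]
The support of a loose vector has rank at most two in $M\con K$. By Claim~\ref{manyloose}, given two loose vectors there is a third whose support is skew in $M \con K$ to both of theirs. So it suffices to compare loose vectors $\lambda_1$ and $\lambda_2$ with skew supports. Using Claim~\ref{manyloose} repeatedly, extend these to loose vectors $\lambda_1,\dotsc,\lambda_{q+1}$ whose supports $C_1,\dotsc,C_{q+1}$ are mutually skew in $M\con K$. Scale them so that $\lambda_1\cdot g=\lambda_2\cdot g=1$, and so that $\lambda_3\cdot g,\dotsc,\lambda_{q+1}\cdot g$ are the $q-1$ nonzero elements of $\bF$.

Choose $x_i\in C_i$ for each $i$, and choose $z\in U$ so that $\rho(z)$ is a multiple of $\sum_i\lambda_i(x_i)\rho(x_i)$. Then $z$ lies in no $C_i$, and there is a circuit vector $\nu$ with support $\{z,x_1,\dotsc,x_{q+1}\}$ such that $\nu(x_i)=-\lambda_i(x_i)$ for all $i$. For every $I\subseteq\{1,\dotsc,q+1\}$, the vector $\nu+\sum_{i\in I}\lambda_i$ is a circuit vector, because its support consists of $z$ and the set
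\[\{x_i:i\notin I\}\cup\bigcup_{i\in I}(C_i-\{x_i\}),\]
which is independent in $M\con K$. Choose $\lambda\in\{0,\lambda_3,\dotsc,\lambda_{q+1}\}$ with $\lambda\cdot g=-1-\nu\cdot g$. The circuit vectors $\nu+\lambda+\lambda_1$ and $\nu+\lambda+\lambda_2$ are both orthogonal to $g$, and so by~\eqref{samezero} are both orthogonal to $g'$. Thus $\lambda_1\cdot g'=\lambda_2\cdot g'$.
\end{proof}

Let $b$ be the common slope. By~\eqref{samezero}, every short circuit vector is orthogonal to $g'-bg$. Lemma~\ref{linear} with $Y=\{0\}$ shows that, on $U$, the function $g'-bg$ is a linear combination of the coordinates of $\rho$. Hence $V((\rho,g'))\subseteq V((\rho,g))$, and equality follows by symmetry.
\end{proof}

We write $V(G)$ for the space given by Lemma~\ref{unique}.

\section{Gluing Representations}\label{gluesection}

We now show that a spread matroid has a large representable flat if contracting any large flat leaves a representable matroid. The statement is in the spirit of Kantor's embedding theorems for geometric lattices~[\ref{kantor}], but nothing is assumed about the flats with few elements. The idea is that the spaces $V(G)$ all lie in $\bF^U$, so they can be added.

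\begin{theorem}\label{glue}
For every integer $\ell\ge 2$ and real number $\beta>1$, there exist an integer $m$ and a real number $\delta\in(0,1)$ with the following property. Let $M\in\cU(\ell)$ be a $\beta$-spread matroid with a $\PG(m,q)$-minor. If $M\con G$ is $\GF(q)$-representable for every flat $G$ with $\mu(G)\ge\delta$, then $M$ has a flat $F^*$ such that $\mu(F^*)\ge\delta$ and $M|F^*$ is $\GF(q)$-representable.
\end{theorem}
\begin{proof}
Choose $m\ge 2\ell+3$ with $\beta^{-1}+\beta^{2\ell-m}<1$, and set $\kappa=\ell^{-(m+1)}$. Choose an integer $w_1\ge 2$ with $\beta^{1-w_1}\le\kappa/2$, and set $\alpha=\ell^{-w_1}\kappa/2$. Choose an integer $w\ge w_1+3$ with $\beta^{2-w}\le\alpha/2$, and set $\delta=\ell^{-w}\alpha/2$.

Let $M$ be as in the statement, and note that $q\le\ell$. If $r(M)\le w$, then Lemma~\ref{heavy} gives a rank-one flat $F^*$ with $\mu(F^*)\ge\ell^{-w}$, so we may assume that $r(M)>w$. Let $K$ be the flat given by Lemma~\ref{heavypg}. Since $\mu(K)\ge\kappa\ge\delta$, the matroid $M\con K$ is $\GF(q)$-representable, and so $K$ is an anchor. We use the notation of Section~\ref{anchorsection}.

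Call a flat $A$ \emph{admissible} if $\mu(A\cap K)\ge\delta$, and \emph{thick} if $\mu(A\cap K)\ge\alpha$. For admissible $A$, define
\[L(A)=\{g\in V(A\cap K): g(x)=0\text{ for all }x\in A\cap U\}.\]
If $G\subseteq A\cap K$ is a flat with $\mu(G)\ge\delta$, and $\sigma$ is a normal representation of $M\dcon G$, then by Lemma~\ref{unique} the space $L(A)$ is the subspace of $V(\sigma)$ given by the functionals that vanish on $\sigma(A)$. Taking $G=A\cap K$, we obtain the following for every admissible flat $A$ and every flat $A'\supseteq A$.
\begin{enumerate}[(i)]
\item\label{l1} $L(A')\subseteq L(A)$.
\item\label{l2} If $e\notin A'$, then $L(A+e)$ has codimension one in $L(A)$, and $L(A)=L(A+e)+L(A')$.
\item\label{l3} If $e\in U-A$, then $g(e)\ne 0$ for some $g\in L(A)$.
\end{enumerate}
For an arbitrary flat $F$, let $\wh L(F)$ be the sum of the spaces $L(A)$ over all thick flats $A\supseteq F$. Thus $\wh L(F')\subseteq\wh L(F)$ whenever $F\subseteq F'$.

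\begin{claim}\label{separate}
If $F$ is a flat with $\codim(F)\ge w$ and $e\notin F$, then some thick flat contains $F$ but not $e$.
\end{claim}
\begin{proof}[Proof of claim:]
Let $C\supseteq F$ be a flat of codimension $w_1$ with $e\notin C$. Then $\mu(C+e)\le\kappa/2$. By Lemma~\ref{heavy} applied to $K-(C+e)$, there exists $y\notin C+e$ such that $C+y$ is thick. Since $y\notin C+e$ and $e\notin C$, we have $e\notin C+y$.
\end{proof}

\begin{claim}\label{boost}
If $A$ is admissible and $\codim(A)\ge w_1$, then $L(A)\subseteq\wh L(A)$.
\end{claim}
\begin{proof}[Proof of claim:]
Let $\sigma$ be a normal representation of $M\dcon(A\cap K)$, and let $\Phi$ be the space of functionals vanishing on $\sigma(A)$. For $\varphi\in\Phi$, the set $Z_\varphi=\{x:\varphi(\sigma(x))=0\}$ is a flat containing $A$, and $\varphi$ gives a member of $L(Z_\varphi)$. So it suffices to show that $\Phi$ is spanned by those $\varphi$ for which $Z_\varphi$ is thick.

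If not, then some vector $u\notin\langle\sigma(A)\rangle$ is annihilated by all such $\varphi$. The set $X$ of elements $x$ with $\sigma(x)\in\langle\sigma(A),u\rangle$ has codimension at least $w_1-1$, so $\mu(K-X)\ge\kappa/2$. Choose $\varphi\in\Phi$ uniformly at random subject to $\varphi(u)=1$. Each element of $K-X$ lies in $Z_\varphi$ with probability $1/q$. Hence some such $\varphi$ has $\mu(Z_\varphi\cap K)\ge\kappa/(2q)\ge\alpha$, contradicting the choice of $u$.
\end{proof}

\begin{claim}\label{step}
Let $F$ be a flat with $\codim(F)\ge w$, let $A\supseteq F$ be a thick flat, and let $e\notin A$. Then $\wh L(F)=\wh L(F+e)+L(A)$, and $\wh L(F+e)$ has codimension at most one in $\wh L(F)$.
\end{claim}
\begin{proof}[Proof of claim:]
Let $Q=\wh L(F+e)$, and let $A'\supseteq F$ be any thick flat. We show that $L(A')\subseteq Q+L(A)$. Let $C\supseteq F$ be a flat of codimension $w$ with $e\notin C$. Every set $X$ of codimension at least $w-2$ has $\mu(X)\le\alpha/2$. So two applications of Lemma~\ref{heavy} give elements $y\notin C+e$ and $y'\notin C+e+y$ such that
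\[\mu(A\cap K\cap(C+y))\ge\delta\quad\text{and}\quad\mu(A'\cap K\cap(C+y'))\ge\delta.\]
Let $D=C+y+y'$. Then $e\notin D$, and both $D\cap A$ and $D\cap A'$ are admissible and contain $F$. The admissible flats $(D\cap A)+e$ and $(D\cap A')+e$ contain $F+e$ and have codimension at least $w-3\ge w_1$. By Claim~\ref{boost}, their images under $L$ lie in $Q$. Now~(\ref{l1}) and~(\ref{l2}) give
\begin{align*}
L(A')&\subseteq L(D\cap A')=L((D\cap A')+e)+L(D)\subseteq Q+L(D),\\
L(D)&\subseteq L(D\cap A)=L((D\cap A)+e)+L(A)\subseteq Q+L(A).
\end{align*}
This proves the first assertion. The second follows because $L(A+e)\subseteq Q$, and $L(A+e)$ has codimension one in $L(A)$.
\end{proof}

By Lemma~\ref{heavy}, some flat of codimension $w$ meets $U$ in a set $X$ with $\mu(X)\ge\ell^{-(w+1)}\mu(U)\ge\delta$. Let $F^*=\cl_M(X)$, and let $\{b_1,\dotsc,b_p\}\subseteq U$ be a basis of $F^*$. Let $F_i=\cl_M(\{b_1,\dotsc,b_i\})$ for $0\le i\le p$, and let $V=\wh L(F_0)$. We show that $M|F^*$ can be represented in the dual space of $V$.

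Every member of $\wh L(F_i)$ vanishes at $b_i$. By Claim~\ref{separate} and~(\ref{l3}), some member of $\wh L(F_{i-1})$ does not. So, by Claim~\ref{step}, the space $\wh L(F^*)$ has codimension exactly $p$ in $V$. Any flat $F\subseteq F^*$ lies in a maximal chain of flats from $F_0$ to $F^*$. This chain has $p$ steps, and by Claims~\ref{separate} and~\ref{step} each step lowers the dimension of $\wh L$ by at most one. Therefore
\begin{equation}\label{codims}
\dim V-\dim\wh L(F)=r_M(F)\quad\text{for every flat }F\subseteq F^*.
\end{equation}

For each $e\in F^*$ we can thus choose a linear functional $v_e$ on $V$ with kernel $\wh L(F_0+e)$; it is zero exactly when $e$ is a loop. Let $F\subseteq F^*$ be a flat. The functionals $v_x$ with $x\in F$ all vanish on $\wh L(F)$, so by~\eqref{codims} they span a space of dimension at most $r_M(F)$. If $e\in F^*-F$, let $A$ be a thick flat containing $F$ but not $e$. Then $v_x$ vanishes on $L(A)$ for every $x\in F$. On the other hand, $V=\wh L(F_0+e)+L(A)$ by Claim~\ref{step}, so $v_e$ does not vanish on $L(A)$. Hence $v_e$ is not in the span of $\{v_x:x\in F\}$. These two facts show that a subset of $F^*$ is independent in $M$ if and only if the corresponding functionals are linearly independent.
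\end{proof}

\section{Representable Flats}

We can now prove Theorem~\ref{main2}, in a form that also controls the field. A matroid in $\cU(\ell)$ has no $\PG(1,q')$-minor with $q'>\ell$, so Theorem~\ref{main2} is the case where $n=2$ and $q=\ell$.

\begin{theorem}\label{maintech}
For all integers $\ell,n\ge 2$ and $q\ge 1$ and every real number $\beta>1$, there exists $\eps>0$ such that the following holds. If $M\in\cU(\ell)$ is $\beta$-spread and has no $\PG(n-1,q')$-minor with $q'>q$, then $M$ has a flat $F$ such that $\mu(F)\ge\eps$ and $M|F$ is representable over a field of order at most $\max\{q,2\}$.
\end{theorem}
\begin{proof}
We use induction on $q$, proving the statement for all $\ell,n$ and $\beta$ at once. We may assume that $r(M)\ge 1$. Let $\gamma=\sqrt\beta$.

Suppose that $q=1$. The rank-one flats of $M$ cover $E(M)$, and each has $\mu\le\beta^{1-r(M)}$, so $M$ has at least $\beta^{r(M)-1}$ points. By Theorem~\ref{gkthm} we have $\beta^{r(M)-1}<f_{\ref{gkthm}}(\ell,n,\gamma)\gamma^{r(M)}$, which bounds $r(M)$. Lemma~\ref{heavy} now gives a suitable flat of rank one.

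Let $q\ge 2$. If $q$ is not a prime power, or if $q>\ell$, then $M$ satisfies the hypotheses for $q-1$. So we may assume that $q$ is a prime power with $q\le\ell$.

Let $m_0$ and $\delta$ be given by Theorem~\ref{glue} for $\ell$ and $\gamma$. Let $t=\lceil\log_\gamma(1/\delta)\rceil$ and $h=f_{\ref{gnthm}}(\ell,n)+1$. Choose $m\ge\max\{m_0,n\}$ large enough for Lemma~\ref{tower} to hold with $\ell,n,t,q$ and $\beta$. Fix real numbers $\beta=\beta_0>\beta_1>\dotsb>\beta_h>\gamma$. Choose $\eta\in(0,1]$ so that, for each $i\in\{1,\dotsc,h\}$, the conclusion of Lemma~\ref{respread} holds for $\beta_{i-1}$, $\beta_i$ and $\min\{\delta,\ell^{-(m+1)}\}$. Let $\eps'$ be given by the inductive hypothesis for $\ell$, $m+1$, $q-1$ and $\gamma$, and set $\eps=\eta^h\min\{\eps',\delta\}$.

Suppose that $M$ satisfies the hypotheses but has no flat of the required kind.

\begin{claim}\label{continue}
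Let $F$ be a flat such that $\mu(F)\ge\eta^h$ and $M|F$ is $\gamma$-spread. Then $M|F$ has a $\PG(m,q)$-minor. Moreover, there is a flat $G\subseteq F$ such that $|G|\ge\delta|F|$, and $(M|F)\con G$ has rank at most $t$ and is not $\GF(q)$-representable.
\end{claim}
\begin{proof}[Proof of claim:]
If $M|F$ has no $\PG(m,q)$-minor, then it has no $\PG(m,q')$-minor with $q'>q-1$, and the inductive hypothesis gives a flat of the required kind. So $M|F$ has a $\PG(m,q)$-minor, and hence a $\PG(m_0,q)$-minor. Since the conclusion of Theorem~\ref{glue} fails for $M|F$, there is a flat $G\subseteq F$ such that $|G|\ge\delta|F|$ and $(M|F)\con G$ is not $\GF(q)$-representable. This minor has rank at most $t$ because $M|F$ is $\gamma$-spread.
\end{proof}

Let $F_0=E(M)$. By Claim~\ref{continue} and Lemma~\ref{heavypg}, there is a flat $G_0$ of codimension $m$ such that $\mu(G_0)\ge\ell^{-(m+1)}$ and $M\con G_0$ has a $\PG(m-1,q)$-restriction. For $i=1,\dotsc,h$ in turn, we choose flats $F_i$ and $G_i$ as follows. Lemma~\ref{respread}, applied to $G_{i-1}$ in $M|F_{i-1}$, gives a flat $F_i\subseteq G_{i-1}$ such that $|F_i|\ge\eta|F_{i-1}|$ and $M|F_i$ is $\beta_i$-spread. Then $\mu(F_i)\ge\eta^h$, and Claim~\ref{continue} gives a flat $G_i\subseteq F_i$. The resulting chain is a $(q,h,t)$-tower contained in $G_0$, contradicting Lemma~\ref{tower}.
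\end{proof}

The next result contains Theorem~\ref{transfer}.

\begin{corollary}\label{transfertech}
Let $\ell,n,q\ge 2$ be integers, let $\beta>1$, and let $\eps$ be as in Theorem~\ref{maintech}. If $M\in\cU(\ell)$ has no $\PG(n-1,q')$-minor with $q'>q$, then $M$ has a flat $F$ such that $M|F$ is representable over a field of order at most $q$, and $|F|\beta^{-r_M(F)}\ge\eps|M|\beta^{-r(M)}$.
\end{corollary}
\begin{proof}
We may assume that $M$ is nonempty. Let $F_0$ be a flat maximising $|F_0|\beta^{-r_M(F_0)}$. Then $M|F_0$ is $\beta$-spread, and Theorem~\ref{maintech} gives a suitably representable flat $F\subseteq F_0$ with $|F|\ge\eps|F_0|$. Thus
\[|F|\beta^{-r_M(F)}\ge\eps|F_0|\beta^{-r_M(F_0)}\ge\eps|M|\beta^{-r(M)}.\qedhere\]
\end{proof}

\section{Even Circuits}

The representable case of Theorem~\ref{main1} is due to Frederickson and Yepremyan~[\ref{fy}]. To keep the paper self-contained we include a short proof. It bounds the degenerate solutions of an equation by comparing consecutive even moments, much as Janzer~[\ref{janzer}] does for degenerate cycles in graphs.

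\begin{lemma}\label{repcase}
Let $k\ge 2$. If $M$ is a simple $\GF(q)$-representable matroid of rank $r$ with no circuit of size $2k$, then $|M|\le q^{2k+2}q^{r/k}$.
\end{lemma}
\begin{proof}
We may assume that $M$ is nonempty. Let $\bF=\GF(q)$, represent $M$ in $\bF^r$, let $S$ be the set of nonzero multiples of the representing vectors, and let $s=|S|$. Fix a nontrivial additive character $\chi$ of $\bF$, and set $\phi(\xi)=\sum_{a\in S}\chi(\xi\cdot a)$ for $\xi\in\bF^r$. As $S=-S$, the function $\phi$ is real. Write $T_j=\bE_\xi\,\phi(\xi)^{2j}$, where $\xi$ is uniformly distributed. Then $T_j$ is the number of tuples in $S^{2j}$ with sum zero, and $T_1=s$. The term $\xi=0$ shows that $T_k\ge q^{-r}s^{2k}$, and H\"older's inequality gives $T_{k-1}\le T_k^{1-1/k}$. Hence
\begin{equation}\label{moments}
T_k\ge T_{k-1}\,s^2q^{-r/k}.
\end{equation}

Let $(a_1,\dotsc,a_{2k})\in S^{2k}$ have sum zero. Some proper subtuple is linearly dependent, since otherwise the tuple would represent a circuit of size $2k$. So $\sum_i\lambda_ia_i=0$ for some nonconstant $\lambda\in\bF^{2k}$. No value occurs $2k-1$ times in $\lambda$, since the remaining $a_i$ would then be zero. For a fixed such $\lambda$, the number of tuples satisfying both equations is
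\[\bE_{\xi,\zeta}\prod_{i=1}^{2k}\phi(\xi+\lambda_i\zeta).\]
Given $\xi$ and $\zeta$, let $u$ be an entry of $\lambda$ maximising $|\phi(\xi+u\zeta)|$, and let $v$ do the same among the entries different from $u$. As $u$ occurs at most $2k-2$ times, the product has absolute value at most $\phi(\xi+u\zeta)^{2k-2}\phi(\xi+v\zeta)^2$. For fixed distinct $u,v\in\bF$, the vectors $\xi+u\zeta$ and $\xi+v\zeta$ are independent and uniformly distributed. Summing over $u$ and $v$, the number of tuples is therefore at most $q^2T_{k-1}s$. Summing over $\lambda$ gives $T_k\le q^{2k+2}T_{k-1}s$, and now~\eqref{moments} yields $|M|\le s\le q^{2k+2}q^{r/k}$.
\end{proof}

Theorem~\ref{main1} is the case of the following result in which $n=2$ and $q$ is the largest prime power not exceeding $\ell$.

\begin{theorem}\label{eventech}
For all integers $\ell,n,k\ge 2$ and every prime power $q$, there is a constant $c$ such that, if $M\in\cU(\ell)$ is simple, has no $\PG(n-1,q')$-minor with $q'>q$, and has no circuit of size $2k$, then $|M|\le c\,q^{r(M)/k}$.
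\end{theorem}
\begin{proof}
Let $\beta=q^{1/k}$, and let $\eps$ and $F$ be given by Corollary~\ref{transfertech}. The matroid $M|F$ is simple, has no circuit of size $2k$, and is representable over a field of order at most $q$. By Lemma~\ref{repcase} we have $|F|\beta^{-r_M(F)}\le q^{2k+2}$, and so $|M|\le\eps^{-1}q^{2k+2}\beta^{r(M)}$.
\end{proof}

We finish with an application to odd circuits. Ellenberg and Gijswijt~[\ref{eg}] prove that a subset of $\GF(3)^r$ in which no three distinct vectors sum to zero has size $O(2.756^r)$.

\begin{corollary}\label{caps}
Every simple rank-$r$ matroid with no $U_{2,5}$-minor and no triangle has $O(2.756^r)$ elements.
\end{corollary}
\begin{proof}
A simple ternary matroid of rank $j$ with no triangle has $O(2.756^j)$ elements by~[\ref{eg}], and a simple binary matroid of rank $j$ has fewer than $2^j$. Apply Theorem~\ref{transfer} with $\ell=3$ and $\beta=2.756$.
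\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bs}
J. A. Bondy, M. Simonovits,
Cycles of even length in graphs,
J. Combin. Theory Ser. B 16 (1974), 97--105.

\item\label{eg}
J. S. Ellenberg, D. Gijswijt,
On large subsets of $\bF_q^n$ with no three-term arithmetic progression,
Ann. of Math. 185 (2017), 339--343.

\item\label{fy}
B. Frederickson, L. Yepremyan,
Generic solutions to symmetric linear equations,
arXiv:2610.02177 (2026).

\item\label{ge}
W. Ge,
Unavoidable flats in matroids excluding a uniform minor,
arXiv:2610.41096 (2026).

\item\label{ggw}
J. Geelen, B. Gerards, G. Whittle,
On inequivalent representations of matroids over non-prime fields,
J. Combin. Theory Ser. B 100 (2010), 740--743.

\item\label{gk}
J. Geelen, K. Kabell,
Projective geometries in dense matroids,
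J. Combin. Theory Ser. B 99 (2009), 1--8.

\item\label{gkap}
J. Geelen, R. Kapadia,
Representability of matroids with a large projective geometry minor,
arXiv preprint.

\item\label{dhj}
J. Geelen, P. Nelson,
A density Hales--Jewett theorem for matroids,
J. Combin. Theory Ser. B 112 (2015), 70--77.

\item\label{gn}
J. Geelen, P. Nelson,
The structure of matroids with a spanning clique or projective geometry,
J. Combin. Theory Ser. B 127 (2017), 65--81.

\item\label{janzer}
O. Janzer,
Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles,
Israel J. Math. 253 (2023), 813--840.

\item\label{kantor}
W. M. Kantor,
Dimension and embedding theorems for geometric lattices,
J. Combin. Theory Ser. A 17 (1974), 173--195.

\item\label{kung}
J. P. S. Kung,
Extremal matroid theory,
in: Graph Structure Theory, Contemp. Math. 147, Amer. Math. Soc. (1993), 21--61.

\item\label{oxley}
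J. G. Oxley,
Matroid Theory, second edition,
Oxford University Press (2011).
\end{list}

\end{document}
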